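\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hw}{\widehat{\omega}}
\newcommand{\dist}[1]{\langle #1\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[KMS states on noncommutative tori]{A sharp smoothness threshold for uniqueness of KMS states on noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the KMS states of general flows on a simple noncommutative torus $A_\Theta$, without assuming that the flow comes from a groupoid cocycle. We show that their uniqueness is governed by the uniform Diophantine exponent $\hw\in[1,\infty]$ of the matrix $\Theta$. If $\hw<2$, then every flow of smoothness $r>\hw$ has at most one KMS state at each inverse temperature. For every $\Theta$, there is a flow of every smoothness $r<\hw$ with a continuum of extremal KMS states at each nonzero inverse temperature. In particular, Lipschitz flows on irrational rotation algebras have no phase transitions, H\"older flows can have them, and in rank at least three so can smooth flows. The results apply to all simple twisted $C^*$-algebras of strongly connected finite $k$-graphs that carry a trace.
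\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in the theory of KMS states is that an algebra with few ideals should have few equilibrium states. For example, an Huef, Laca, Raeburn and Sims proved that the $C^*$-algebra of a strongly connected finite $k$-graph is simple exactly when its preferred dynamics has a unique KMS state \cite{aHLRS}. To investigate the same relationship for twisted $k$-graph algebras, Afsar and Sims \cite{AS} extended Neshveyev's description of KMS states \cite{N} from groupoids to Fell bundles. These results concern dynamics induced by a real cocycle on a groupoid. Such a dynamics fixes the functions on the unit space, and this is what allows its KMS states to be described by measures.

Here we ask how much of the relationship belongs to the algebra, rather than to one chosen dynamics. Does simplicity rule out phase transitions for \emph{every} sufficiently regular flow? We study this for the noncommutative tori $A_\Theta$. Up to matrix amplification, these are the twisted algebras of strongly connected finite $k$-graphs that have a trace. Their preferred dynamics is trivial, but they have many other flows. Apart from a gauge term, a smooth flow is generated by a formal Hamiltonian $\sum_m h_mU_m$ whose coefficients contain the small denominators $\dist{\Theta m}=\operatorname{dist}(\Theta m,\Z^k)$ \cite{BEJ}. If $\Theta$ is Diophantine, the series converges and uniqueness of KMS states is immediate. For Liouville matrices, which form a residual set, it can diverge, and no commutative subalgebra is available to reduce the problem to one about measures.

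The answer is controlled by the function
\[
\psi(N)=\min\{\dist{\Theta m}: m\in\Z^k,\ 0<|m|\le N\}.
\]
Our first main result, Theorem~\ref{thm:unique}, says that if $1\le r\le2$ and $\limsup_N N^r\psi(N)>0$, then every flow of smoothness $r$ has at most one KMS state at each inverse temperature. Only a sequence of good scales is needed, so $\Theta$ may be as Liouville as we please. Our second, Theorem~\ref{thm:many}, is a converse up to a logarithm, valid for all $r>0$: if $N^r(\log N)^{24}\psi(N)$ is bounded, then some flow of smoothness $r$ has a continuum of extremal KMS states at every nonzero inverse temperature. So the critical smoothness is exactly the \emph{uniform} exponent of approximation $\hw$ of $\Theta$, whenever $\hw<2$.

This includes every irrational rotation algebra, and both almost every and a residual set of $\Theta$ in each rank; in all these cases $\hw=1$. At the other extreme, Khintchine's singular vectors \cite{Kh} give simple tori of every rank $k\ge3$ on which smooth flows have phase transitions. We do not determine the critical smoothness when $2\le\hw<\infty$, and we do not treat graphs whose algebras have no trace, which are the subject of the question that closes \cite{AS}.

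The closest earlier results concern conformal measures for rotations. Douady and Yoccoz \cite{DY} and Conze and Guivarc'h \cite{CG} proved uniqueness on the circle for potentials of bounded variation. Christensen and Thomsen \cite{CT} used this to prove uniqueness of KMS states for the corresponding flows on irrational rotation algebras, which fix one of the two generators, and showed that it fails for continuous potentials. Chevallier \cite{Ch} and Czudek \cite{Cz} found failures of uniqueness over suitably chosen rotations of higher-dimensional tori. Gauge flows on Toeplitz extensions of noncommutative tori are studied in \cite{ALRS}. We know of no earlier uniqueness theorem for general flows on $A_\Theta$, even in rank two.

Our uniqueness proof follows Araki's theorem on spin chains \cite{A3} in one respect: it shows that two KMS states differ by a bounded amount of free energy. Since we have no tensor factorisation, we obtain the bound by averaging free energies over the gauge action. The averaging uses a second-order estimate that pairs opposite translations, a device due to Pfister \cite{Pf} in the context of the Mermin--Wagner theorem. The examples of non-uniqueness imitate the classical inhomogeneous chains with growing couplings \cite[Section~6.1]{Ge}, with almost commuting unitaries in place of spins.

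Section~\ref{sec:prelim} fixes notation and collects the perturbation theory that we need. We prove the uniqueness theorem in Section~\ref{sec:unique} and construct flows with many KMS states in Section~\ref{sec:many}. In Section~\ref{sec:apps} we deduce the results about exponents, rotations and twisted $k$-graph algebras, and describe what remains open.

\section{Preliminaries}\label{sec:prelim}

For $x\in\R^k$ we write $|x|=\max_i|x_i|$, and $\dist{x}$ for the distance from $x$ to $\Z^k$ in this norm. We use the same notation for real numbers. The standard basis is $\ee_1,\dots,\ee_k$, and $\T^k=\R^k/\Z^k$ carries its Haar probability measure. The letter $C$ denotes a constant that may change from line to line.

\subsection{Noncommutative tori}
Let $k\ge2$ and let $\Theta$ be a real skew-symmetric $k\times k$ matrix. The algebra $A=A_\Theta$ is universal for unitaries $\{U_m:m\in\Z^k\}$ with $U_mU_n=e^{\pi i\,m\cdot\Theta n}U_{m+n}$. It is simple if and only if $\dist{\Theta m}>0$ for all $m\ne0$ \cite{Sl}, and \emph{we assume this unless we say otherwise}. The gauge action is given by $\gamma_z(U_m)=e^{2\pi i\,m\cdot z}U_m$ for $z\in\T^k$. We have
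\begin{equation}\label{eq:inner}
U_n^*aU_n=\gamma_{\Theta n}(a)\quad\text{and}\quad \int_{\T^k}\gamma_z(a)\,dz=\tau(a)1\qquad(a\in A),
\end{equation}
where $\tau$ is the unique tracial state. The Fourier coefficients of $a$ are $\hat a(m)=\tau(U_m^*a)$, and we put $\|a\|_2=\tau(a^*a)^{1/2}$. A \emph{polynomial} is a finite linear combination of the $U_m$.

Write $r>0$ as $r=p+s$ with $p$ an integer and $0<s\le1$. We say that $a$ is \emph{of class $\CC^r$} if $z\mapsto\gamma_z(a)$ is $p$ times continuously differentiable and its derivatives of order $p$ are $s$-H\"older. Thus $\CC^1$ means Lipschitz. These elements form a $*$-algebra, which is complete in the usual H\"older norm, and $\|U_m\|_{\CC^r}\le C(1+|m|)^r$. An element is \emph{smooth} if it is of class $\CC^r$ for all $r$, or equivalently if its Fourier coefficients decrease rapidly. Let $\partial_1,\dots,\partial_k$ be the generators of $\gamma$. For smooth $a$ put
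\[
\|a\|_{(1)}=\max_i\|\partial_ia\|,\qquad \|a\|_{(2)}=\max_{i,l}\|\partial_i\partial_la\|.
\]

\subsection{Flows and their cocycles}
A \emph{flow} is a strongly continuous action $\alpha$ of $\R$ on $A$. We denote its generator by $\delta$, with domain $D(\delta)$. We say that $\alpha$ is \emph{of class $\CC^r$} (or \emph{smooth}) if each $U_{\ee_i}$ lies in $D(\delta)$ and each $\delta(U_{\ee_i})$ is of class $\CC^r$ (or smooth). Then $D(\delta)$ contains the polynomials. By \eqref{eq:inner}, the self-adjoint elements $b(n)=-iU_n^*\delta(U_n)$ satisfy the cocycle identity
\begin{equation}\label{eq:cocycle}
b(n+n')=\gamma_{\Theta n'}(b(n))+b(n').
\end{equation}
If $\delta=i[h,\cdot\,]$, then $b(n)=\gamma_{\Theta n}(h)-h$. For any solution of \eqref{eq:cocycle} and any $\gamma$-invariant seminorm $q$, we have
\begin{equation}\label{eq:growth}
q(b(n))\le k|n|\max_i q(b(\ee_i)).
\end{equation}
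In particular $\|\delta(U_n)\|\le C|n|$. Since $\delta$ is closed, smooth elements lie in $D(\delta)$, and $\delta$ can be applied to their Fourier series term by term. The \emph{drift} of $\alpha$ is the homomorphism $\ell\colon\Z^k\to\R$ given by $\ell(n)=\tau(b(n))$.

\subsection{The uniform exponent}
For a positive integer $N$ let $\psi(N)=\min_{0<|m|\le N}\dist{\Theta m}$. Dirichlet's theorem gives $\psi(N)\le1/N$. The \emph{uniform exponent} of $\Theta$ is
\[
\hw=\hw(\Theta)=\sup\{w:\psi(N)\le N^{-w}\text{ for all large }N\}\in[1,\infty].
\]
We call $\Theta$ \emph{Liouville} if $\inf_{m\neq0}|m|^w\dist{\Theta m}=0$ for every $w$.

\subsection{KMS states and their perturbations}
A positive functional $\phi$ is KMS$_\beta$ for $\alpha$ if $\phi(aa')=\phi(a'\alpha_{i\beta}(a))$ for all analytic $a,a'$. So KMS$_0$ states are traces. For $\beta\ne0$, rescaling time reduces everything to $\beta=1$. The flow $\Ad e^{itH}$ has the KMS$_\beta$ state $\tau(e^{-\beta H}\,\cdot\,)/\tau(e^{-\beta H})$, which we call its \emph{Gibbs state}. The KMS$_\beta$ states form a compact convex set whose distinct extreme points are disjoint \cite[Theorem~5.3.30]{BR}. If flows $\alpha^N$ converge pointwise to $\alpha$, then every weak$^*$ limit point of KMS$_\beta$ states of the $\alpha^N$ is KMS$_\beta$ for $\alpha$ \cite[Proposition~5.3.25]{BR}.

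Let $\phi\neq0$ be KMS$_1$. We work in its GNS representation, with cyclic vector $\Omega$, and define the self-adjoint operator $L$ by $e^{itL}a\Omega=\alpha_t(a)\Omega$. For self-adjoint $y\in A$, the vector $\Omega$ is in the domain of $e^{(y-L)/2}$, and we write $\phi^y$ for the vector functional of $\Omega^y=e^{(y-L)/2}\Omega$. We use three standard facts; see \cite{A1,A2} and \cite[Theorem~5.1]{DJP}.
\begin{itemize}
\item[(P1)] $\phi^y$ is a nonzero KMS$_1$ functional for the flow with generator $\delta-i[y,\cdot\,]$, and $(\phi^y)^{y'}=\phi^{y+y'}$.
\item[(P2)] The relative modular operator of $\Omega^y$ and $\Omega$ is $e^{y-L}$, so that $\|e^{(y-L)/2}x\Omega\|^2=\phi^y(xx^*)$ for $x\in A$.
\item[(P3)] The Golden--Thompson inequality $\phi^y(1)\le\phi(e^y)$ holds.
\end{itemize}
We call $F_\phi(y)=\log\phi^y(1)$ the \emph{free energy}. The next lemma is well known. For $y=0$, part~(I) is the energy--entropy inequality of Roepstorff, Araki and Sewell \cite[Theorem~5.3.15]{BR}.

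\begin{lemma}\label{lem:free}
Let $\phi$ be a KMS$_1$ state and let $y\in A$ be self-adjoint.
\begin{itemize}
\item[(I)] For $x\in D(\delta)$ the number $E(x)=-i\phi(x^*\delta(x))$ is real. If $\phi(x^*x)>0$, then
\[
\phi^y(xx^*)\ge\phi(x^*x)\exp\Big(\frac{\phi(x^*yx)-E(x)}{\phi(x^*x)}\Big).
\]
\item[(II)] We have $F_\phi(y)\ge\phi(y)$, and $F_\phi$ is convex and $1$-Lipschitz.
\item[(III)] If $u\in D(\delta)$ is unitary, then $|F_\phi(uyu^*)-F_\phi(y)|\le\|\delta(u)\|$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $Lx\Omega=-i\delta(x)\Omega$. So (I) is (P2) combined with Jensen's inequality for the spectral measure of $y-L$ in the vector $x\Omega$.

Taking $x=1$ gives $F_\phi(y)\ge\phi(y)$. Applying this to the state $\phi_y=\phi^y/\phi^y(1)$ and using (P1), we get $F_\phi(y')\ge F_\phi(y)+\phi_y(y'-y)$ for all $y,y'$. This proves (II).

For (III), let $v=-iu^*\delta(u)$. Then $u^*Lu=L+v$ on the core $D(\delta)\Omega$ for $L$, and hence as self-adjoint operators. By (P2),
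\[
\phi^{uyu^*}(1)=\|e^{(uyu^*-L)/2}u\Omega\|^2=\|e^{(y-v-L)/2}\Omega\|^2=\phi^{y-v}(1).
\]
Now apply (II).
\end{proof}

\section{Uniqueness of KMS states}\label{sec:unique}

\begin{thm}\label{thm:unique}
Let $1\le r\le2$, and suppose that $\limsup_{N\to\infty}N^r\psi(N)>0$. Then every flow of class $\CC^r$ on $A_\Theta$ has at most one KMS$_\beta$ state for each $\beta\in\R$.
\end{thm}

We fix two auxiliary functions. The first is an even function $\chi\in C_c^\infty((-1,1)^k)$ with $\chi(0)=1$ whose Fourier transform $\hat\chi$ is nonnegative; a normalised convolution square of an even bump function will do. The second is a real function $f\in C_c^\infty((-1,1))$ such that $\sum_{t\in\Z}f(s-t)^2=1$ for all $s\in\R$.

All the arithmetic enters through the following form of the classical transference principle \cite[Chapter~V]{Ca}.

\begin{lemma}\label{lem:transfer}
There is a constant $C$, depending only on $k$, such that the following hold for all $N\ge1$.
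\begin{itemize}
\item[(I)] There is a probability measure $p$ on $\Z^k$ such that $\sum_np(n)|n|\le C/\psi(N)$, and $\sum_np(n)e^{2\pi i\,m\cdot\Theta n}=0$ whenever $0<|m|\le N$.
\item[(II)] Every $z\in\T^k$ has the form $z=\Theta n+w$ with $n\in\Z^k$, $w\in\R^k$, $|n|\le C/\psi(N)$ and $|w|\le C/N$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\psi=\psi(N)$, and put $p(n)=\psi^k\hat\chi(\psi n)$ and $Q(n)=\sum_in_i^2$. Poisson summation gives
\[
P(\xi):=\sum_np(n)e^{2\pi i\,n\cdot\xi}=\sum_{l\in\Z^k}\chi((\xi+l)/\psi).
\]
So $P(0)=1$, and differentiating twice at $0$ gives $\sum_np(n)Q(n)\le C/\psi^2$. Moreover $P$ and all its derivatives vanish where $\dist{\xi}\ge\psi$, and in particular at $\xi=\pm\Theta m$ for $0<|m|\le N$. This proves (I). It also shows that for every trigonometric polynomial $G$ with frequencies in $\{|m|\le N\}$,
\[
\sum_np(n)G(z-\Theta n)=\int G,\qquad \sum_np(n)Q(n)G(z-\Theta n)=\Big(\sum_np(n)Q(n)\Big)\int G.
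\]

Let $K(w)=\sum_m\chi(m/N)e^{2\pi i\,m\cdot w}=\sum_lN^k\hat\chi(N(w+l))$ and $S(w)=\sum_i\sin^2(\pi w_i)$. Then $K\ge0$, $\int K=1$ and $\int KS\le C/N^2$, and both $K$ and $KS$ have frequencies in $\{|m|\le N\}$. So $n\mapsto p(n)K(z-\Theta n)$ is a probability measure for which the mean of $\psi^2Q(n)+N^2S(z-\Theta n)$ is at most $C$. Some $n$ does not exceed the mean. Since $S(w)\ge4\dist{w}^2$, this $n$ proves (II).
\end{proof}

Next we split a flow into an inner part and a slow part. The estimate on the inner part loses no derivatives.

\begin{lemma}\label{lem:split}
Let $1\le r\le2$ and let $\alpha$ be a flow of class $\CC^r$. There is a constant $C$ such that for each $N\ge1$ there is a self-adjoint polynomial $h$ with
\[
\|h\|_{(1)}\le\frac{C}{\psi(N)},\qquad \|h\|_{(2)}\le\frac{CN^{2-r}}{\psi(N)},
\]
and $\|b(n)-\ell(n)-(\gamma_{\Theta n}(h)-h)\|\le C|n|N^{-r}$ for all $n\in\Z^k$.
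\end{lemma}

\begin{proof}
For $a\in A$ let
\[
V_Na=\sum_m\chi(m/N)\hat a(m)U_m=\int_{\R^k}\hat\chi(w)\gamma_{w/N}(a)\,dw.
\]
If $a$ is of class $\CC^r$, then $\|\gamma_w(a)-a\|\le C|w|$ and $\|\gamma_w(a)+\gamma_{-w}(a)-2a\|\le C|w|^r$. The function $\hat\chi$ is an even probability density. Also $\partial_i\partial_lV_Na=N^2\int(\partial_i\partial_l\hat\chi)(w)\gamma_{w/N}(a)\,dw$, where the kernel is even with integral zero. Therefore
\[
\|a-V_Na\|\le CN^{-r},\qquad \|V_Na\|_{(1)}\le C,\qquad \|V_Na\|_{(2)}\le CN^{2-r}.
\]
Put $c(n)=V_Nb(n)$. Both $c$ and $b-c$ satisfy \eqref{eq:cocycle}, so \eqref{eq:growth} gives
\[
\|b(n)-c(n)\|\le C|n|N^{-r},\qquad \|c(n)\|_{(1)}\le C|n|,\qquad \|c(n)\|_{(2)}\le C|n|N^{2-r}.
\]
Take $p$ from Lemma~\ref{lem:transfer}(I) and let $h=-\sum_{n'}p(n')c(n')$. This is a self-adjoint polynomial satisfying the two seminorm bounds. The cocycle identity implies that
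\[
\gamma_{\Theta n}(c(n'))-c(n')=\gamma_{\Theta n'}(c(n))-c(n).
\]
Averaging $\gamma_{\Theta n'}(c(n))$ over $n'$ with respect to $p$ leaves only its constant term $\ell(n)$. Hence $\gamma_{\Theta n}(h)-h=c(n)-\ell(n)$, and the last estimate follows.
\end{proof}

\begin{lemma}\label{lem:drift}
If a flow of class $\CC^1$ has a KMS$_1$ state, then its drift is zero.
\end{lemma}

\begin{proof}
Let $\phi$ be such a state. Lemma~\ref{lem:free}(I) with $y=0$ and $x=U_n$ gives $\phi(b(n))\ge0$. So with $h$ as in Lemma~\ref{lem:split}, we have $0\le\ell(n)+2\|h\|+C|n|/N$ for all $n$. Replace $n$ by $qn$, divide by $q$, and let first $q$ and then $N$ tend to infinity. We obtain $\ell(n)\ge0$ for all $n$, so $\ell=0$.
\end{proof}

The heart of the proof is that every KMS state of a slow flow has nearly the same free energy as the trace. It is essential that the error does not involve $\|y\|$.

\begin{prop}\label{prop:compare}
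Let $\alpha$ be a flow such that $U_n\in D(\delta)$ and $\|\delta(U_n)\|\le\epsilon|n|$ for all $n$, and let $\phi$ be a KMS$_1$ state. Then for all self-adjoint polynomials $y$ and all $N\ge1$,
\[
\big|F_\phi(y)-\log\tau(e^y)\big|\le C\Big(1+\frac{\epsilon}{\psi(N)}+\epsilon\|y\|_{(1)}+\frac{\|y\|_{(2)}}{N^2}\Big),
\]
where $C$ depends only on $k$.
\end{prop}

\begin{proof}
Define a continuous function on $\T^k$ by $\Phi(z)=F_\phi(\gamma_z(y))$. We show that $\Phi$ is nearly constant, and then estimate $\int e^\Phi$ from above and below.

\emph{Step 1: the oscillation of $\Phi$.} By \eqref{eq:inner} and Lemma~\ref{lem:free}(III), we have $|\Phi(z+\Theta n)-\Phi(z)|\le\epsilon|n|$. Since $F_\phi$ is convex and $1$-Lipschitz,
\[
\Phi(z+w)+\Phi(z-w)-2\Phi(z)\ge-\|\gamma_w(y)+\gamma_{-w}(y)-2y\|\ge-k^2\|y\|_{(2)}|w|^2.
\]
Let $z_0$ be a point where $\Phi$ is largest. As $\Phi(z_0-w)\le\Phi(z_0)$, we deduce that $\Phi(z_0+w)\ge\Phi(z_0)-k^2\|y\|_{(2)}|w|^2$. Applying Lemma~\ref{lem:transfer}(II) to $z-z_0$, for arbitrary $z$, gives
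\begin{equation}\label{eq:osc}
\max\Phi-\min\Phi\le C\Big(\frac{\epsilon}{\psi(N)}+\frac{\|y\|_{(2)}}{N^2}\Big).
\end{equation}

\emph{Step 2: the upper bound.} By (P3) and \eqref{eq:inner},
\begin{equation}\label{eq:upper}
\int e^{\Phi(z)}\,dz\le\int\phi(\gamma_z(e^y))\,dz=\tau(e^y).
\end{equation}

\emph{Step 3: the lower bound.} For $t\in\Z$ let $a_t=f(y-t)$. These elements are self-adjoint and only finitely many are nonzero. They are smooth, by Fourier inversion, because the derivatives of $e^{i\lambda y}$ grow polynomially in $\lambda$. We have $\sum_ta_t^2=1$ and $a_tya_t\ge(t-1)a_t^2$. Put $w_t(z)=\phi(\gamma_z(a_t)^2)$ and $E_t(z)=E(\gamma_z(a_t))$. Lemma~\ref{lem:free}(I) gives
\[
e^{\Phi(z)}=\sum_t\phi^{\gamma_z(y)}\big(\gamma_z(a_t)^2\big)\ge\sum_te^{t-1}w_t(z)\exp\Big(-\frac{E_t(z)}{w_t(z)}\Big).
\]
Here we omit terms with $w_t(z)=0$; for these $E_t(z)=0$ by the Cauchy--Schwarz inequality. Let
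\[
Z=\sum_te^t\int w_t(z)\,dz=\sum_te^t\|a_t\|_2^2\ge e^{-1}\tau(e^y),\qquad \mathcal E=\sum_te^t\int E_t(z)\,dz.
\]
Jensen's inequality for the probability measure $Z^{-1}e^tw_t(z)\,dz$ on $\Z\times\T^k$ yields
\begin{equation}\label{eq:jensen}
\int e^{\Phi(z)}\,dz\ge e^{-1}Z\exp(-\mathcal E/Z).
\end{equation}

It remains to bound $\mathcal E$. Integration over $z$ removes the off-diagonal Fourier terms, so
\begin{equation}\label{eq:energy}
\int E_t(z)\,dz=\sum_m|\hat a_t(m)|^2E(U_m)\le\epsilon\sum_m|m|\,|\hat a_t(m)|^2\le\epsilon\sum_i\|a_t\|_2\|\partial_ia_t\|_2.
\end{equation}
Left and right multiplication by $y$ are commuting self-adjoint operators on $L^2(A,\tau)$. Let $\nu$ be their joint spectral measure in the vector $\partial_iy$. For a real $C^1$ function $g$, we have
\[
\|\partial_i(g(y))\|_2^2=\iint\Big|\frac{g(s)-g(s')}{s-s'}\Big|^2\,d\nu(s,s'),
\]
with the quotient read as $g'(s)$ on the diagonal. This is the Leibniz rule when $g$ is a polynomial, and follows in general by approximation. For $g=f(\cdot-t)$ the quotient is bounded by $\|f'\|_\infty$, and it vanishes unless $|s-t|<1$ or $|s'-t|<1$. Hence
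\[
\sum_te^t\|\partial_ia_t\|_2^2\le C\iint(e^s+e^{s'})\,d\nu=2C\tau\big(e^y(\partial_iy)^2\big)\le C\|y\|_{(1)}^2Z.
\]
By \eqref{eq:energy} and the Cauchy--Schwarz inequality in $t$, we get $\mathcal E\le C\epsilon\|y\|_{(1)}Z$. So \eqref{eq:jensen} gives
\[
\log\int e^{\Phi(z)}\,dz\ge\log\tau(e^y)-2-C\epsilon\|y\|_{(1)}.
\]
Since $F_\phi(y)=\Phi(0)$, the result follows from this, \eqref{eq:upper} and \eqref{eq:osc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The trace is unique, so we may rescale and assume that $\beta=1$. Let $\phi$ be a KMS$_1$ state of a flow of class $\CC^r$. Then $\ell=0$ by Lemma~\ref{lem:drift}.

Fix $N$, and take $h$ from Lemma~\ref{lem:split}. The derivation $\delta'=\delta-i[h,\cdot\,]$ satisfies $\|\delta'(U_n)\|\le CN^{-r}|n|$. By (P1), the state $\phi'=\phi^h/\phi^h(1)$ is KMS$_1$ for the flow that $\delta'$ generates, and
\[
F_\phi(y)=F_{\phi'}(y-h)-F_{\phi'}(-h).
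\]
Let $y$ be a self-adjoint polynomial, and apply Proposition~\ref{prop:compare} to both terms with $\epsilon=CN^{-r}$. The bounds on $h$ give
\[
\Big|F_\phi(y)-\log\frac{\tau(e^{y-h})}{\tau(e^{-h})}\Big|\le C\Big(1+\frac{1}{N^r\psi(N)}+\frac{\|y\|_{(1)}}{N^r}+\frac{\|y\|_{(2)}}{N^2}\Big).
\]
Neither $h$ nor $C$ depends on $\phi$, and $C$ does not depend on $N$ or $y$. Let $N\to\infty$ along a sequence on which $N^r\psi(N)$ is bounded away from zero. We obtain a constant $C_0$ such that any two KMS$_1$ states satisfy
\begin{equation}\label{eq:bounded}
|F_{\phi_1}(y)-F_{\phi_2}(y)|\le C_0
\end{equation}
for all self-adjoint polynomials $y$. By continuity, this holds for all self-adjoint $y\in A$.

Suppose that $\phi_1$ and $\phi_2$ are distinct extremal KMS$_1$ states. They are disjoint, so $\|\phi_1-\phi_2\|=2$. Given $R>0$, we can therefore choose $0\le a\le1$ with $\phi_1(a)\ge1-e^{-R}$ and $\phi_2(a)\le e^{-R}$. Lemma~\ref{lem:free}(II) gives $F_{\phi_1}(Ra)\ge R-1$, whereas (P3) gives $F_{\phi_2}(Ra)\le\log\phi_2(1+e^Ra)\le\log2$. This contradicts \eqref{eq:bounded} for large $R$. So there is at most one extremal KMS$_1$ state, and the Krein--Milman theorem completes the proof.
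\end{proof}

For completeness, we describe the smooth flows of drift zero and show that they do have KMS states. The Fourier description of the derivations is standard \cite{BEJ}.

\begin{prop}\label{prop:exist}
Let $(h_m)_{m\ne0}$ be scalars such that $h_{-m}=\overline{h_m}$ and $h_m\dist{\Theta m}$ decreases rapidly, and put $H_N=\sum_{0<|m|\le N}h_mU_m$. Then the flows $\Ad e^{itH_N}$ converge to a smooth flow of drift zero, and every smooth flow of drift zero arises in this way. Such a flow has a KMS$_\beta$ state for each $\beta$. If this state is unique, it is the weak$^*$ limit of the Gibbs states of the $H_N$.
\end{prop}

\begin{proof}
For smooth $a$, equation \eqref{eq:inner} gives $\|[U_m,a]\|\le k\dist{\Theta m}\|a\|_{(1)}$. Hence $\|[\partial_lH_N,a]\|\le C\|a\|_{(1)}$, uniformly in $N$. Write $\alpha^N_t=\Ad e^{itH_N}$ and $a(t)=\alpha_t^N(a)$. Then
\[
\tfrac{d}{dt}\partial_la(t)=i[H_N,\partial_la(t)]+i[\partial_lH_N,a(t)],
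\]
so Gronwall's inequality gives $\|a(t)\|_{(1)}\le e^{C|t|}\|a\|_{(1)}$. By Duhamel's formula, for $M>N$,
\begin{equation}\label{eq:duhamel}
\|\alpha^M_t(a)-\alpha^N_t(a)\|\le k|t|e^{C|t|}\|a\|_{(1)}\sum_{|m|>N}|h_m|\dist{\Theta m}.
\end{equation}
So the $\alpha^N$ converge to a flow. Its generator satisfies $\delta(U_n)=i\sum_mh_m[U_m,U_n]$, so it is smooth and has drift zero.

Conversely, let $\alpha$ be smooth with drift zero. Comparing Fourier coefficients in the two expressions \eqref{eq:cocycle} for $b(n+n')$ shows that there are unique scalars $h_m$ with $\widehat{b(n)}(m)=h_m(e^{2\pi i\,m\cdot\Theta n}-1)$ for all $n$. They have the stated properties, since $4\dist{\Theta m}|h_m|\le\max_i|\widehat{b(\ee_i)}(m)|$. We have $\delta(a)=i\sum_mh_m[U_m,a]$ for all smooth $a$, so \eqref{eq:duhamel} also holds with $\alpha$ in place of $\alpha^M$. Thus $\alpha^N\to\alpha$. Finally, every limit point of the Gibbs states is KMS$_\beta$ for $\alpha$.
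\end{proof}

\section{Flows with many KMS states}\label{sec:many}

\begin{thm}\label{thm:many}
Every simple noncommutative torus $A_\Theta$ has a flow $\alpha$ such that
\begin{itemize}
\item[(I)] for each $\beta\ne0$, the flow $\alpha$ has a continuum of extremal KMS$_\beta$ states; and
\item[(II)] $\alpha$ is of class $\CC^r$ for every $r>0$ such that $N^r(\log N)^{24}\psi(N)$ is bounded, and in particular for every $r<\hw$.
\end{itemize}
\end{thm}

We first choose the spins of our chain. Let $\kappa_j=(j+1)^{-15}$ and $\eps_0=1$. Recursively, for $j\ge1$, let $m_j$ be a nonzero vector in $\Z^k$ of least norm such that $\dist{\Theta m_j}\le\kappa_j\eps_{j-1}$, and put $\eps_j=\dist{\Theta m_j}>0$. Then $|m_j|$ is nondecreasing, $\eps_j\le2^{-15j}$, and Dirichlet's theorem gives
\begin{equation}\label{eq:size}
|m_j|\le\frac{2}{\kappa_j\eps_{j-1}}\le\frac{2}{\eps_j}.
\end{equation}
Let $W_j$ be any unitary scalar multiple of $U_{m_j}$. Our flow will be generated by the formal Hamiltonian
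\[
\sum_{j\ge1}j^6\big(1-\re(W_j^*W_{j+1})\big).
\]

We begin with finite chains with a boundary condition. Fix $N\ge1$ and a complex number $\zeta$ of modulus one. Put $X_j=W_j^*W_{j+1}$ for $j<N$ and $X_N=\zeta W_N^*$, and let
\[
H_N^\zeta=\sum_{j=1}^Nh_j,\quad\text{where }h_j=j^6(1-\re X_j).
\]
Each $X_j$ is a multiple of $U_{n_j}$, where $n_j=m_{j+1}-m_j$ for $j<N$ and $n_N=-m_N$. In both cases $\eps_j/2\le\dist{\Theta n_j}\le2\eps_j$. No constant below depends on $N$ or $\zeta$.

The first lemma says that the $X_j$ almost commute, and that inner automorphisms can rotate them independently.

\begin{lemma}\label{lem:rotate}
\begin{itemize}
\item[(I)] If $i<j\le N$, then $\dist{n_i\cdot\Theta n_j}\le8k\kappa_j$.
\item[(II)] For any $t_1,\dots,t_N\in\R$ there exists $n\in\Z^k$ such that $\dist{n_i\cdot\Theta n-t_i}\le10\kappa_i$ for all $i\le N$.
\end{itemize}
\end{lemma}

\begin{proof}
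If $l<l'$, then \eqref{eq:size} gives $\dist{m_l\cdot\Theta m_{l'}}\le k|m_l|\eps_{l'}\le2k\eps_{l'}/\eps_l\le2k\kappa_{l'}$. Also $m_l\cdot\Theta m_l=0$. Now $n_i\cdot\Theta n_j$ is a sum of at most four terms $\pm m_l\cdot\Theta m_{l'}$ with $l\le j\le l'$, and (I) follows.

For (II), choose $\xi_i\in\Z^k-\Theta n_i$ with $|\xi_i|=\dist{\Theta n_i}$, so that $n_i\cdot\Theta n\equiv\xi_i\cdot n$ modulo $1$. Let $\ee$ be a basis vector with $|\xi_i\cdot\ee|=|\xi_i|$. The numbers $\xi_i\cdot q\ee$, for integers $0\le q\le1/|\xi_i|$, are $|\xi_i|$-dense modulo $1$. So we can choose $v_N,v_{N-1},\dots,v_1\in\Z^k$ in turn, each a multiple of a basis vector, such that
\[
|v_i|\le2/\eps_i\quad\text{and}\quad\dist{\xi_i\cdot(v_i+\dots+v_N)-t_i}\le|\xi_i|.
\]
Then $n=v_1+\dots+v_N$ satisfies
\[
\dist{\xi_i\cdot n-t_i}\le2\eps_i\Big(1+\sum_{l<i}\frac{2}{\eps_l}\Big)\le\frac{10\eps_i}{\eps_{i-1}}\le10\kappa_i.\qedhere
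\]
\end{proof}

\begin{lemma}\label{lem:pin}
Let $\beta>0$ and let $\phi$ be the Gibbs state of $H_N^\zeta$ at inverse temperature $\beta$. There is a constant $C_\beta$ such that $\phi\big((W_j-\zeta)^*(W_j-\zeta)\big)\le C_\beta j^{-2}$ for all $j\le N$.
\end{lemma}

\begin{proof}
Write $H=H_N^\zeta$. For a contraction $x$, Lemma~\ref{lem:free}(I) with $y=0$ and $\delta=i[\beta H,\cdot\,]$ gives
\begin{equation}\label{eq:ee}
\beta\phi(x^*[H,x])\ge\phi(x^*x)\log\phi(x^*x)\ge-1.
\end{equation}
We apply this to elements that locate $X_j$ in a short arc and then rotate that arc to $1$.

Fix $2\le j\le N$ and let $S=j^2$. For $s=0,\dots,S-1$ define a function on the unit circle by $g_s(e^{2\pi it})=\sum_{l\in\Z}f(St-s-lS)$. Then $\sum_sg_s^2=1$, each $g_s$ has Lipschitz constant at most $CS$, and $g_s(e^{2\pi it})=0$ unless $\dist{t-s/S}<1/S$. Fix $s$ and write $g=g_s(X_j)$. Conjugation by $X_i$ multiplies $X_j$ by $e^{2\pi i\,n_j\cdot\Theta n_i}$, so Lemma~\ref{lem:rotate}(I) gives
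\[
\|[H,g]\|\le CS\sum_{i\ne j}i^6\kappa_{\max(i,j)}\le C.
\]
Apply Lemma~\ref{lem:rotate}(II) with $t_j=-s/S$ and all other $t_i=0$, and let $V=U_n$. Since $\sum_ii^6\kappa_i<\infty$, we have
\[
V^*HV-H\le j^6\big(1-\re(e^{-2\pi is/S}X_j)\big)-h_j+C.
\]
The first term on the right is a function of $X_j$ that is at most $Cj^6/S^2=Cj^2$ on the support of $g_s$. For $x=Vg$ we have $x^*[H,x]=g(V^*HV-H)g+g[H,g]$. So \eqref{eq:ee} gives
\[
\phi(g^2h_j)\le Cj^2\phi(g^2)+C+1/\beta.
\]
Summing over the $j^2$ values of $s$ yields $\phi(h_j)\le C_\beta j^2$. This also holds for $j=1$, since $\|h_1\|\le2$.

Now consider the seminorm $\|a\|_\phi=\phi(a^*a)^{1/2}$. We have shown that $\|X_j-1\|_\phi^2=2j^{-6}\phi(h_j)\le C_\beta j^{-4}$. Since
\[
\zeta-W_j=\sum_{i=j}^NW_i(X_i-1),
\]
we conclude that $\|W_j-\zeta\|_\phi\le C_\beta\sum_{i\ge j}i^{-2}\le C_\beta/j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
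Take $W_j=U_{m_j}$ and let $H_N=\sum_{j<N}j^6(1-\re(W_j^*W_{j+1}))$. Let $y$ be either $H_{N+1}-H_N$ or $H_N^\zeta-H_N$. Then $\|[y,U_m]\|\le C|m|N^6\eps_N$, and Lemma~\ref{lem:rotate}(I) gives $\|[y,H_N]\|\le CN^{13}\kappa_N\le CN^{-2}$. By Duhamel's formula,
\[
\|\Ad e^{it(H_N+y)}(U_m)-\Ad e^{itH_N}(U_m)\|\le|t|\,\|[y,U_m]\|+t^2\|[y,H_N]\|,
\]
which is summable in $N$. So $\Ad e^{itH_N}$ converges pointwise to a flow $\alpha$, uniformly for $t$ in compact sets, and $\Ad e^{itH_N^\zeta}$ converges to the same flow for every $\zeta$. Passing to the limit in $\Ad e^{itH_N}(U_m)-U_m=\int_0^t\Ad e^{isH_N}(i[H_N,U_m])\,ds$ shows that $U_m\in D(\delta)$ and
\begin{equation}\label{eq:generator}
\delta(U_m)=-i\sum_{j\ge1}j^6\,[\re(W_j^*W_{j+1}),U_m].
\end{equation}

For (I), first let $\beta>0$. Let $\phi^\zeta$ be a weak$^*$ limit point of the Gibbs states of the $H_N^\zeta$. It is a KMS$_\beta$ state of $\alpha$, and Lemma~\ref{lem:pin} gives
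\[
\sum_j\phi^\zeta\big((W_j-\zeta)^*(W_j-\zeta)\big)<\infty.
\]
By Choquet's theorem, $\phi^\zeta$ is an integral of extremal KMS$_\beta$ states. So the same sum is finite for some extremal KMS$_\beta$ state $\phi$, and then $\phi(W_j)\to\zeta$. Different values of $\zeta$ give different states. Replacing each $W_j$ by $(-1)^jW_j$ replaces $H_N$ by a constant minus $H_N$, and hence $\alpha_t$ by $\alpha_{-t}$. So the same argument proves (I) for $\beta<0$.

For (II), suppose that $\psi(M)\le CM^{-r}(\log M)^{-24}$ for $M\ge2$. Take $M=\lceil(j^8\eps_j)^{-1/r}\rceil$. Since $j^8\eps_j\le2^{-7j}$, we have $\log M\ge j/C$. Hence $\psi(M)\le C\eps_jj^{-16}$, which is at most $\kappa_{j+1}\eps_j$ for large $j$. By the minimality of $m_{j+1}$ we then have $|m_{j+1}|\le M$, so
\[
\eps_j|m_{j+1}|^r\le Cj^{-8}.
\]
For $m=\ee_i$, the $j$th term of \eqref{eq:generator} is a combination of the two unitaries $U_{\ee_i\pm(m_{j+1}-m_j)}$, with coefficients at most $Cj^6\eps_j$. So its $\CC^r$-norm is at most $Cj^{-2}$, and the series converges in $\CC^r$.
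\end{proof}

\section{The critical smoothness and twisted higher-rank graphs}\label{sec:apps}

\subsection{The critical smoothness}
Let $r_c(\Theta)\in[0,\infty]$ be the infimum of those $r$ for which every flow of class $\CC^r$ on $A_\Theta$ has at most one KMS$_\beta$ state for each $\beta$.

\begin{cor}\label{cor:critical}
\begin{itemize}
\item[(I)] We have $r_c(\Theta)\ge\hw(\Theta)$, with equality whenever $\hw(\Theta)<2$. In particular, KMS states are unique for all flows of smoothness greater than $1$ if and only if $\hw(\Theta)=1$.
\item[(II)] For each $k\ge2$, the skew-symmetric matrices $\Theta$ for which $A_\Theta$ is simple and $r_c(\Theta)=1$ form a residual set of full measure.
\item[(III)] For each $k\ge3$ there is a simple noncommutative $k$-torus with a smooth flow that has a continuum of extremal KMS$_\beta$ states for every $\beta\ne0$.
\end{itemize}
\end{cor}

\begin{proof}
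If $\hw<r\le2$, then $\psi(N)\ge N^{-r}$ for infinitely many $N$. So (I) follows from Theorems~\ref{thm:unique} and~\ref{thm:many}.

For (II), choose the entries of $\Theta$ above the diagonal independently and uniformly in $[0,1]$. Write $m=qm'$ with $q\geq1$ and $m'$ primitive. Then $\Theta m$ is uniformly distributed on the subtorus $\{z:m'\cdot z\in\Z\}$; this is clear for $m'=\ee_1$, and the general case follows by a change of basis. That subtorus has $(k-1)$-dimensional volume at least $|m'|$. So if $k\epsilon|m|<1$, the probability that $\dist{\Theta m}\le\epsilon$ is at most $C\epsilon^{k-1}/|m'|$. For $\epsilon=|m|^{-1-\eta}$ with $\eta>0$, these bounds are summable over $q$ and $m'$. By the Borel--Cantelli lemma, $\hw=1$ almost surely, and this forces simplicity. The condition $\hw=1$ says that for all $l\geq1$ there exists $N\ge l$ with $\psi(N)>N^{-1-1/l}$. So it defines a $G_\delta$ set, which is dense because it has full measure.

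For (III), let $d=k-1$, take $\theta\in\R^d$ with $1,\theta_1,\dots,\theta_d$ rationally independent, and define $\Theta$ on $\Z^d\times\Z$ by
\begin{equation}\label{eq:block}
\Theta(m,q)=(q\theta,-m\cdot\theta).
\end{equation}
Then $A_\Theta$ is simple. For $d\ge2$, Khintchine \cite{Kh} (see also \cite[Chapter~V]{Ca}) showed that $\theta$ can be chosen so that $\min_{0<|m|\le N}\dist{m\cdot\theta}\le e^{-N}$ for all large $N$. Then $\hw=\infty$, and the flow of Theorem~\ref{thm:many} is smooth.
\end{proof}

The Liouville matrices also form a residual set. So for most $\Theta$ in the sense of Baire, KMS states of smooth flows are unique even though the coefficients $h_m$ in Proposition~\ref{prop:exist} can be unbounded.

\subsection{Irrational rotations}
In rank two, no arithmetic hypothesis is needed.

\begin{cor}\label{cor:rotation}
Let $A_\theta$ be an irrational rotation algebra.
\begin{itemize}
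\item[(I)] Every flow of class $\CC^1$ on $A_\theta$ has at most one KMS$_\beta$ state for each $\beta$.
\item[(II)] A smooth flow on $A_\theta$ has exactly one KMS$_\beta$ state for each $\beta$ if its drift is zero, and otherwise has none for $\beta\ne0$.
\item[(III)] There is a flow on $A_\theta$ that is of class $\CC^r$ for all $r<1$ and has a continuum of extremal KMS$_\beta$ states for every $\beta\ne0$.
\end{itemize}
\end{cor}

\begin{proof}
Here $\psi(N)=\min_{1\le q\le N}\dist{q\theta}$. If $q_n$ are the continued-fraction denominators of $\theta$, then $\psi(q_n-1)=\dist{q_{n-1}\theta}>1/(2q_n)$ for large $n$. So Theorem~\ref{thm:unique} applies with $r=1$. Part (II) follows from Lemma~\ref{lem:drift} and Proposition~\ref{prop:exist}, and (III) from Theorem~\ref{thm:many}.
\end{proof}

Our theorems also locate the threshold for conformal measures in dimension two. Let $\theta\in\R^d$ have $1,\theta_1,\dots,\theta_d$ rationally independent, and let $R$ be the rotation of $\T^d$ by $\theta$. For a continuous function $\varphi\colon\T^d\to\R$, a probability measure $\mu$ is \emph{$\varphi$-conformal} if $d(\mu\circ R)/d\mu=e^\varphi$. The vector $\theta$ is \emph{nonsingular} if $\limsup_NN^d\min_{0<|m|\le N}\dist{m\cdot\theta}>0$.

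\begin{cor}
If $d=2$ and $\theta$ is nonsingular, then each $\varphi$ of class $\CC^2$ has at most one conformal measure. For every $d$ and $\theta$, some $\varphi$ that is of class $\CC^r$ for all $r<d$ has a continuum of extremal conformal measures.
\end{cor}

\begin{proof}
For $\Theta$ as in \eqref{eq:block}, we have $A_\Theta=C(\T^d)\rtimes_R\Z$. The $\varphi$-conformal measures correspond affinely to the KMS$_1$ states of the flow that fixes $C(\T^d)$ and sends $U_{\ee_k}$ to $U_{\ee_k}e^{-it\varphi}$ \cite[Section~3]{CT}. This flow has the same smoothness as $\varphi$.

Given $(m,q)\ne0$, one of $(m,0)$ and $(q\ee_1,0)$ is nonzero, and neither of them has larger norm or a larger value of $\dist{\Theta\,\cdot\,}$. So $\psi(N)=\min_{0<|m|\le N}\dist{m\cdot\theta}$, and the first statement follows from Theorem~\ref{thm:unique}. The same observation lets us choose the $m_j$ of Section~\ref{sec:many} in $\Z^d\times\{0\}$, and the resulting flow then has the form just described. Dirichlet's theorem gives $\psi(N)\le N^{-d}$, so the second statement follows from Theorem~\ref{thm:many}.
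\end{proof}

\subsection{Twisted higher-rank graph algebras}
Let $\Lambda$ be a strongly connected finite $k$-graph with edges of every colour, and let $c$ be a $\T$-valued $2$-cocycle on $\Lambda$. We use the notation of \cite{AS,KPS}. The gauge action defines the elements of class $\CC^r$ in $C^*(\Lambda,c)$. We say that a flow is of class $\CC^r$ if each generator $s_\lambda$ lies in $D(\delta)$ and $\delta(s_\lambda)$ is of class $\CC^r$.

\begin{cor}\label{cor:graphs}
Suppose that $C^*(\Lambda,c)$ is simple and has a tracial state. Then $\operatorname{Per}\Lambda\cong\Z^k$, and the induced cocycle on $\operatorname{Per}\Lambda$ is cohomologous to $(m,n)\mapsto e^{\pi i\,m\cdot\Theta n}$ for some skew-symmetric $\Theta$. With this $\Theta$, Theorems~\ref{thm:unique} and~\ref{thm:many} hold for $C^*(\Lambda,c)$.
\end{cor}

\begin{proof}
By the Cuntz--Krieger relations and strong connectivity, a trace takes the same positive value on every vertex projection. Hence each $v\Lambda^n$ is a singleton. Since $\Lambda$ has no sinks \cite{aHLRS}, the vertex matrices are permutation matrices. So the path groupoid is the transformation groupoid of a transitive action of $\Z^k$ on $\Lambda^0$, whose stabiliser is the finite-index subgroup $\operatorname{Per}\Lambda$. Every cocycle on this subgroup is cohomologous to one of the stated form. The groupoid model \cite{KPS} therefore gives an isomorphism $C^*(\Lambda,c)\cong M_{\Lambda^0}(\mathbb C)\otimes A_\Theta$, under which the $s_\lambda$ generate the $*$-algebra of matrices of polynomials. The gauge action is the tensor product of conjugation by diagonal unitaries with a finite covering of $\gamma$. So an element is of class $\CC^r$ exactly when its matrix entries are.

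Let $\alpha$ be a flow of class $\CC^r$, let $e_{vw}$ be the matrix units, and fix a vertex $o$. Then $h=-i\sum_v\delta(e_{vo})e_{ov}$ is self-adjoint, is of class $\CC^r$, and satisfies $i[h,e_{vw}]=\delta(e_{vw})$. So $\delta-i[h,\cdot\,]$ generates a flow $\id\otimes\alpha'$, where $\alpha'$ is a flow of class $\CC^r$ on $A_\Theta$. The KMS$_\beta$ states of $\id\otimes\alpha'$ are the products of the normalised matrix trace with those of $\alpha'$. By (P1), they are in bijection with the KMS$_\beta$ states of $\alpha$. This gives Theorem~\ref{thm:unique}. For Theorem~\ref{thm:many}, take the tensor product of the flow constructed there with the identity.
\end{proof}

\subsection{A question about larger exponents}
When $2\le\hw<\infty$, Theorem~\ref{thm:many} still gives $r_c(\Theta)\ge\hw$, but we have no matching upper bound apart from the endpoint case $r=2$ of Theorem~\ref{thm:unique}. The obstacle is Step~1 of Proposition~\ref{prop:compare}. Convexity of the free energy controls second differences and nothing beyond them, so extra derivatives of the flow do not improve that estimate. It would be interesting to know which Diophantine invariant of $\Theta$ computes $r_c(\Theta)$ in this range. It would also be interesting to find the corresponding thresholds for twisted $k$-graph algebras without traces, where the graph contributes entropy of its own.

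\begin{thebibliography}{99}

\bibitem{ALRS} Z. Afsar, M. Laca, J. Ramagge and C.F. Sehnem, Equilibrium on Toeplitz extensions of higher dimensional noncommutative tori, arXiv:2108.09614.

\bibitem{AS} Z. Afsar and A. Sims, KMS states on the $C^*$-algebras of Fell bundles over groupoids, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{170} (2021), 221--246.

\bibitem{A1} H. Araki, Relative Hamiltonian for faithful normal states of a von Neumann algebra, \emph{Publ. Res. Inst. Math. Sci.} \textbf{9} (1973), 165--209.

\bibitem{A2} H. Araki, Golden--Thompson and Peierls--Bogolubov inequalities for a general von Neumann algebra, \emph{Comm. Math. Phys.} \textbf{34} (1973), 167--178.

\bibitem{A3} H. Araki, On uniqueness of KMS states of one-dimensional quantum lattice systems, \emph{Comm. Math. Phys.} \textbf{44} (1975), 1--7.

\bibitem{BEJ} O. Bratteli, G.A. Elliott and P.E.T. Jorgensen, Decomposition of unbounded derivations into invariant and approximately inner parts, \emph{J. Reine Angew. Math.} \textbf{346} (1984), 166--193.

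\bibitem{BR} O. Bratteli and D.W. Robinson, \emph{Operator algebras and quantum statistical mechanics 2}, second ed., Springer, Berlin, 1997.

\bibitem{Ca} J.W.S. Cassels, \emph{An introduction to Diophantine approximation}, Cambridge Univ. Press, 1957.

\bibitem{Ch} N. Chevallier, Mesures quasi-invariantes sur le tore $\T^d$, \emph{J. Anal. Math.} \textbf{92} (2004), 371--383.

\bibitem{CT} J. Christensen and K. Thomsen, KMS states on the crossed product $C^*$-algebra of a homeomorphism, \emph{Ergodic Theory Dynam. Systems} \textbf{42} (2022); arXiv:1912.06069.

\bibitem{CG} J.-P. Conze and Y. Guivarc'h, Marches en milieu al\'eatoire et mesures quasi-invariantes pour un syst\`eme dynamique, \emph{Colloq. Math.} \textbf{84/85} (2000), 457--480.

\bibitem{Cz} K. Czudek, Simple random walks on higher dimensional tori are mixing and not uniquely ergodic, arXiv:2412.10790.

\bibitem{DJP} J. Derezi\'nski, V. Jak\v{s}i\'c and C.-A. Pillet, Perturbation theory of $W^*$-dynamics, Liouvilleans and KMS-states, \emph{Rev. Math. Phys.} \textbf{15} (2003), 447--489.

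\bibitem{DY} R. Douady and J.-C. Yoccoz, Nombre de rotation des diff\'eomorphismes du cercle et mesures automorphes, \emph{Regul. Chaotic Dyn.} \textbf{4} (1999), 19--38.

\bibitem{Ge} H.-O. Georgii, \emph{Gibbs measures and phase transitions}, second ed., de Gruyter, Berlin, 2011.

\bibitem{aHLRS} A. an Huef, M. Laca, I. Raeburn and A. Sims, KMS states on the $C^*$-algebra of a higher-rank graph and periodicity in the path space, \emph{J. Funct. Anal.} \textbf{268} (2015), 1840--1875.

\bibitem{Kh} A. Khintchine, \"Uber eine Klasse linearer diophantischer Approximationen, \emph{Rend. Circ. Mat. Palermo} \textbf{50} (1926), 170--195.

\bibitem{KPS} A. Kumjian, D. Pask and A. Sims, On twisted higher-rank graph $C^*$-algebras, \emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 5177--5216.

\bibitem{N} S. Neshveyev, KMS states on the $C^*$-algebras of non-principal groupoids, \emph{J. Operator Theory} \textbf{70} (2013), 513--530.

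\bibitem{Pf} C.-E. Pfister, On the symmetry of the Gibbs states in two dimensional lattice systems, \emph{Comm. Math. Phys.} \textbf{79} (1981), 181--188.

\bibitem{Sl} J. Slawny, On factor representations and the $C^*$-algebra of canonical commutation relations, \emph{Comm. Math. Phys.} \textbf{24} (1972), 151--170.

\end{thebibliography}
\end{document}
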